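\documentclass[12pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\def\dd{{\mathcal D}}
\def\rr{{\mathcal R}}
\def\cL{{\mathcal L}}
\def\ucr#1{{\operatorname{cr}(#1)}}
\def\rcr#1{{\overline{\operatorname{cr}}(#1)}}
\def\pcr#1{{\widetilde{\operatorname{cr}}(#1)}}

\title{\bf On the cost of straightening a drawing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordinary, pseudolinear and rectilinear crossing numbers of a graph may
differ, but they agree once the edges are subdivided often enough. We determine
the worst-case rate at which this happens. For every $t\ge1$, every graph $G$
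with $m$ edges has a polygonal drawing with $O(tm)$ bends and at most
$(1+1/t)\ucr{G}$ crossings. The order $1/t$ is best possible, even for graphs
that have a crossing-minimal pseudolinear drawing. We also answer the closing
question of Hern\'andez-V\'elez, Lea\~nos and Salazar on drawings with no bends.
A graph with bounded crossing number and large rectilinear crossing number must
have two vertices joined by many edge-disjoint paths, but, contrary to their
conjecture, it can be $3$-connected, and even $5$-connected.
\end{abstract}

\section{Introduction}

The \emph{crossing number} $\ucr{G}$ of a graph $G$ is the least number of
crossings in a plane drawing of $G$. If the edges must be straight segments, we
get the \emph{rectilinear crossing number} $\rcr{G}$. If they must extend to an
arrangement of pseudolines, one for each edge, we get the \emph{pseudolinear
crossing number} $\pcr{G}$. Thus $\ucr{G}\le\pcr{G}\le\rcr{G}$. We refer to
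Schaefer's survey~\cite{survey} for background.

Both inequalities can be strict. Bienstock and Dean~\cite{BD93} found graphs
with crossing number $4$ and unbounded rectilinear crossing number.
Hern\'andez-V\'elez, Lea\~nos and Salazar~\cite{HLS} did the same for the
pseudolinear crossing number. They also separated $\pcr{G}$ from $\rcr{G}$, and
showed that it is $\exists\mathbb R$-hard to decide whether these two are equal.
On the other hand, all three parameters coincide for a suitable subdivision of
$G$. Our main goal is to find out how much subdivision is needed to bring them
close together.

Let $\rcr{G;B}$ be the least rectilinear crossing number of a subdivision of $G$
with at most $B$ new vertices. Equivalently, it is the least number of crossings
in a polygonal drawing of $G$ with at most $B$ bends in total. The study of such
drawings goes back to Bienstock~\cite{Bi91}, who showed that about
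$\sqrt{\ucr{G}}$ bends per edge are always sufficient, and sometimes necessary,
to attain $\ucr{G}$ exactly. With one bend per edge, $O(\ucr{G}^2)$ crossings
suffice~\cite{BD93}. We prove that a bounded average number of bends per edge
already gives any prescribed relative accuracy. No assumption on degrees or
density is needed.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, for every $t\ge1$ and every graph
$G$ with $m$ edges,
\[
\rcr{G;Ctm}\le\Bigl(1+\frac1t\Bigr)\ucr{G}.
\]
\end{thm}

The closest earlier result that we know is due to Sol\'e-Pi~\cite{SP}. He groups
the vertices of an optimal drawing into a bounded number of regions, in order to
approximate the crossing number of an $n$-vertex graph within $o(n^4)$
(see~\cite{FPS} for the rectilinear case). We also group vertices, but our error
is measured against $\ucr{G}$ itself.

The dependence on $t$ in Theorem~\ref{thm:upper} cannot be improved. In fact the
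whole loss can be caused by the non-stretchability of pseudolines. Thus the
separation of $\pcr{G}$ from $\rcr{G}$ in~\cite{HLS} survives subdivision for as
long as Theorem~\ref{thm:upper} allows.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for every $t\ge1$, there are
nonplanar graphs $G$, with arbitrarily large number $m$ of edges, that satisfy
\[
\pcr{G}=\ucr{G}\qquad\text{and}\qquad
\rcr{G;tm}\ge\Bigl(1+\frac ct\Bigr)\ucr{G}.
\]
\end{thm}

We then turn to drawings with no bends. The separating examples
in~\cite{BD93,HLS} rely on weighted edges, that is, on large bundles of paths
with common ends. The authors of~\cite{HLS} asked whether this device is
necessary. It is, if the paths are only required to be edge-disjoint. Let
$\lambda(G)$ be the largest number of pairwise edge-disjoint paths in $G$ with
the same two ends.

\begin{thm}\label{thm:lambda}
Every graph $G$ satisfies $\rcr{G}\le10\,\lambda(G)\,\ucr{G}^2$.
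\end{thm}

As $\lambda(G)$ is at most the maximum degree $\Delta(G)$, this contains the
bound $O(\Delta(G)\ucr{G}^2)$ of Bienstock and Dean~\cite{BD92}.

In~\cite{HLS} the question was made precise in another way: it was conjectured
that $\rcr{G}$ is bounded by a function of $\ucr{G}$ for $3$-connected graphs.
This is false.

\begin{thm}\label{thm:five}
There is a constant $k_0$ such that, for every integer $w\ge1$, some
$5$-connected graph $G$ has $\ucr{G}\le k_0$, $\Delta(G)=O(w)$ and
$\pcr{G}\ge w$.
\end{thm}

These graphs show that the linear dependence on $\lambda(G)$ in
Theorem~\ref{thm:lambda} is optimal. Their connectivity is also optimal. Indeed,
if $G$ has $n$ vertices, $m$ edges and minimum degree at least $6$, then
$\ucr{G}\ge m-3n+6>\Delta(G)/2$, and so $\rcr{G}\le20\,\ucr{G}^3$.

Sections~\ref{sec:upper} to~\ref{sec:five} contain the proofs of the four
theorems, in order. In Section~\ref{sec:end} we say what remains open.

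\subsection{Conventions and terminology}

Graphs are simple and have no isolated vertices. In a drawing, no edge passes
through a vertex or a bend of another edge, and interiors of edges meet in
finitely many proper crossings. Crossings are counted in pairs, so after a slight
perturbation we may assume that there are no triple crossings. A polygonal
drawing may have edges that cross themselves, cross adjacent edges, or cross each
other repeatedly. All these crossings are counted. None of this occurs in a
pseudolinear drawing. We pass freely between the plane and the sphere.

In a \emph{weighted graph} $(H,w)$ each edge has a positive integer weight, and a
crossing of $e$ with $f$ \emph{costs} $w(e)w(f)$. Its \emph{associated simple
graph} has $w(e)$ internally disjoint $2$-paths in place of each edge $e$.

A \emph{clam} is a plane drawing of two disjoint $2$-paths that has exactly two
regions, and in which the middle vertices are the only vertices incident with the
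unbounded region. We use two facts from~\cite{HLS}.
\begin{enumerate}
\item[(F1)] A drawing that contains a clam is not pseudolinear
\cite[Proposition~7]{HLS}.
\item[(F2)] If $(H,w)$ has a pseudolinear drawing of total cost $K$, then its
associated simple graph $G$ has $\pcr{G}\le K$ \cite[Proposition~8]{HLS}.
\end{enumerate}

\section{Trading bends for crossings: proof of Theorem~\ref{thm:upper}}
\label{sec:upper}

If a tree drawn through all the vertices crosses few edges, then cutting along it
turns the drawing into a small chord diagram. Kyn\v{c}l~\cite{Ky} used this idea,
with spanning trees of low crossing number~\cite{CW}, to count drawings. Here we
first move the vertices into few clusters, so that a much cheaper tree exists.
One lemma controls both the moves and the final tree.

A \emph{clustered drawing} of $G$ is a drawing in the sphere together with
pairwise disjoint closed discs, the \emph{clusters}, with the following
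properties. Every vertex lies in a cluster. Every cluster contains a vertex and
no crossing. Every edge consists of two end arcs inside clusters and one
\emph{strand}, an arc that meets the clusters only in its ends.

The drawing is \emph{tidy} if no strand crosses itself and no two strands cross
more than once. We can make a clustered drawing tidy without changing the
clusters or increasing the number of crossings: we repeatedly erase a loop of a
strand, or exchange the portions of two strands between two of their crossings.

Contract each cluster to a point. A \emph{connector} is a tree, drawn in general
position with respect to the strands, that contains all these points and has no
other leaves. Its \emph{length} is the number of times it crosses the strands.

\begin{lem}\label{lem:tree}
A tidy clustered drawing with $N$ clusters and $x$ crossings has a connector of
length at most $18N+20\sqrt{Nx}$.
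\end{lem}

\begin{proof}
Let $S$ be a shortest connector. The clusters and the branch points divide $S$
into at most $2N$ paths, which we call \emph{links}. For a link $L$ of length
$\ell$, put $r_L=\lfloor\ell/10\rfloor$. If $r_L\ge1$, choose a point $p_L$ on
$L$, next to a crossing with a strand, that divides $L$ into two parts of length
at least $5r_L$. The \emph{distance} between two points is the least number of
crossings with strands of a curve that joins them, is in general position, and
has no cluster in its interior.

Every point $q$ of $S$ outside the interior of $L$ is at distance at least $5r_L$
from $p_L$. Otherwise, add to $S$ a shortest curve from $p_L$ to $q$, and delete
the part of $L$ that leads from $p_L$ towards $q$. The result is connected, and
contains a connector shorter than $S$. In particular, every cluster is at
distance at least $5r_L$ from $p_L$, and the distance from $p_L$ to $p_{L'}$ is
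at least $5\max(r_L,r_{L'})$ for $L'\ne L$.

Write $r=r_L$, and walk from $p_L$ alongside the strand next to it. This strand
ends at a cluster, so we pass at least $r$ crossings. The first $r$ of them
involve distinct strands $f_1,\dots,f_r$, because the drawing is tidy. For each
$j$, turn just before $f_j$ and walk alongside $f_j$ past $r$ crossings. This is
possible, since we stay within distance $2r$ of $p_L$ and so cannot reach a
cluster. A crossing lies on at most two of the $f_j$. Hence we have found at
least $r^2/2$ crossings, each incident with a region at distance at most $2r-2$
from $p_L$.

No crossing is found for two links $L$ and $L'$, as then $p_L$ and $p_{L'}$ would
be at distance less than $2r_L+2r_{L'}$. Therefore $\sum_Lr_L^2\le2x$. By the
Cauchy--Schwarz inequality, the length of $S$ is at most
$\sum_L(9+10r_L)\le18N+10\sqrt{2N\cdot2x}$.
\end{proof}

\begin{lem}\label{lem:merge}
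Suppose that $G$ has $m$ edges and a tidy clustered drawing with $N\ge2$ clusters
and $x$ crossings. Then it has one with at most $5N/6$ clusters and $x'$
crossings, where $\sqrt{x'}\le\sqrt x+80m/\sqrt N$.
\end{lem}

\begin{proof}
Call a cluster \emph{small} if at most $4m/N$ ends of strands lie on it. There
are $2m$ ends, so at least $N/2$ clusters are small.

Take a connector $S$ as in Lemma~\ref{lem:tree}, and consider the closed walk
around $S$, which runs once along each side of each link. For each small cluster
$A$, choose a moment at which the walk leaves $A$, and let $\gamma_A$ be the
portion from there to the next cluster $A^+$. All leaves of $S$ are clusters, so
$A^+\ne A$. The curves $\gamma_A$ have disjoint interiors, and their total length
is at most twice that of $S$. The digraph with arcs $A\to A^+$ has outdegrees at
most one, so it is $3$-colorable. Hence there is a set $I$ of at least $N/6$
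small clusters such that $A^+\notin I$ for all $A\in I$.

For each $A\in I$, shrink $A$ with its contents and slide it along $\gamma_A$
until it is next to $A^+$, dragging its strands behind it in parallel. Each
crossing of $\gamma_A$ with a strand gives rise to at most $4m/N$ new crossings,
and no other crossings appear. Now join $A$ to $A^+$ by a short band that meets
no strand, so that they form one cluster. At most $5N/6$ clusters remain. After
making the drawing tidy, the number of crossings is at most
\[
x+\frac{8m}N\bigl(18N+20\sqrt{Nx}\bigr)=x+160m\sqrt{x/N}+144m
\le\Bigl(\sqrt x+\frac{80m}{\sqrt N}\Bigr)^2,
\]
where we used $N\le2m$.
\end{proof}

\begin{prop}\label{pro:cluster}
For every real $N_0\ge1$, every graph $G$ with $m$ edges has a tidy clustered
drawing with at most $N_0$ clusters and $x$ crossings, where
\[
\sqrt x\le\sqrt{\ucr{G}}+1000m/\sqrt{N_0}.
\]
\end{prop}

\begin{proof}
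Start with a crossing-minimal drawing and a small cluster around each vertex.
Apply Lemma~\ref{lem:merge} as long as there are more than $N_0$ clusters.
Counting the steps backwards, we see that $\sqrt x$ grows in total by at most
$(80m/\sqrt{N_0})\sum_{j\ge0}(5/6)^{j/2}<1000m/\sqrt{N_0}$.
\end{proof}

\begin{lem}\label{lem:poly}
If $G$ has $m$ edges and a clustered drawing with $x$ crossings and a connector
of length $\ell$, then $\rcr{G;3m+4\ell}\le x$.
\end{lem}

\begin{proof}
The clusters and a thin neighborhood of the connector form a disc $D$. Inside $D$
the drawing consists of pairwise disjoint pieces: a star around each vertex, and
$\ell$ short arcs, which we regard as stars with two leaves. The complementary
disc contains $m+\ell$ arcs. Place their $2(m+\ell)$ ends on a horizontal line,
in the order in which they occur around $D$.

Draw each of the $m+\ell$ arcs above the line as two segments of slopes $1$ and
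$-1$. Two of these cross at most once, and only if their ends alternate, in which
case the original arcs cross too. So there are at most $x$ crossings above the
line.

Draw the stars below the line with straight edges, in increasing order of the
length of the interval spanned by their leaves. The stars were disjoint in $D$,
so the interval of an earlier star contains no leaf of a later one. Hence no
crossing arises if we put each center far enough below the midpoint of its
interval. The number of bends is at most $3(m+\ell)+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By F\'ary's theorem~\cite{Fa} we may assume that $k=\ucr{G}\ge1$. Apply
Proposition~\ref{pro:cluster} with $N_0=(3000tm)^2/k$, which is at least $1$
since $k\le m^2$. We get $\sqrt x\le(1+\frac1{3t})\sqrt k$, and so
$x\le(1+1/t)k$. There are at most $\min(2m,N_0)$ clusters, so
Lemma~\ref{lem:tree} gives a connector of length at most
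\[
36m+20\sqrt{N_0}\cdot\tfrac43\sqrt k=36m+80000\,tm .
\]
By Lemma~\ref{lem:poly}, the theorem holds with $C=10^6$.
\end{proof}

\section{The rate is optimal: proof of Theorem~\ref{thm:lower}}\label{sec:lower}

Let $\rr$ be Ringel's simple arrangement of nine pseudolines, which is not
isomorphic to any arrangement of lines~\cite{Ri}. As in~\cite{Bi91,HLS}, we build
a graph that pays for departing from such an arrangement. The difficulty is that
a few bends now defeat any single copy of $\rr$. So we let $O(s)$ heavy curves
form $s^2$ copies of $\rr$, and we hold each copy in place by light vertices, one
in each of its regions. (Points in the regions of $\rr$ are also used
in~\cite{Max}, for maximum crossing numbers.) The total weight must be only
$O(s^2)$, so we cannot afford to make any edge uncrossable.

\subsection{Construction of the weighted graph $(H_s,w)$}

\paragraph{The local picture.}
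Draw $\rr$ as nine chords $r_1,\dots,r_9$ of a disc, with ends in the cyclic
order $1,\dots,9,1,\dots,9$. They divide the disc into $46$ regions. Regard the
disc as a projective plane and its boundary as a tenth pseudoline. Levi's
lemma~\cite{Le} says that an arrangement can be extended by a pseudoline through
any two points that are not on a common pseudoline.

For each region in turn, choose in it a point $p$, called a \emph{pin}, that lies
on none of the curves drawn so far. For $i=1,\dots,9$, add a pseudoline through
$p$ and the boundary point of $r_i$. We say that this curve, like $r_i$, has
\emph{direction} $i$. Finally, shrink the disc slightly. We obtain a family of
chords in which two chords of the same direction are disjoint, and two chords of
different directions cross exactly once.

\paragraph{The tracks.}
Let $s\ge1$ be an integer. For $1\le i\le9$ and $-9s\le j\le s$, let $\ell_{ij}$
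be the line $y=ix+j$. The \emph{sites} are the $s^2$ points of $\{1,\dots,s\}^2$.
Each site lies on nine of the lines, and each line contains at most $s$ sites.

Take a tiny disc around each site, and put in it a copy of the local picture,
with $r_i$ replacing the portion of the line $\ell_{ij}$ through the site. The
lines so modified are the \emph{heavy tracks}. Extend every other chord of
direction $i$, on both sides, along a line of its own that is parallel and very
close to $\ell_{ij}$. Where this line meets the disc of another site, lead it
through that disc alongside a neighboring chord of direction $i$. These curves
are the \emph{light tracks}. Again, two tracks of the same direction are
disjoint, and two tracks of different directions cross exactly once.

\paragraph{The graph.}
The tracks of direction $i$ lie in a band. On a huge circle, choose points $z_i$
and $z_i'$ at the two ends of this band, and points $u_i$ and $v_i$ just outside
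the band, on the two sides of $z_i$. We obtain a convex polygon
\[
u_1z_1v_1\,u_2z_2v_2\cdots u_9z_9v_9\,z_1'z_2'\cdots z_9'.
\]
We define $H_s$ together with a drawing $\dd_0$. Edges are straight unless we say
otherwise.
\begin{itemize}
\item The \emph{frame} consists of this polygon, a larger concentric copy of it,
and the $36$ edges that join corresponding vertices. It is $3$-connected and
planar.
\item Let $a_{ij}$ be the point where $\ell_{ij}$ meets the segment $u_iv_i$. The
$i$-th \emph{guard} is the path along this segment from $u_i$ to $v_i$ through
all the $a_{ij}$, with each edge subdivided once. The subdividing vertices are
the \emph{gates}.
\item For each heavy track there is a \emph{heavy wire}, a path
$z_i\,a_{ij}\,a_{ij}'\,z_i'$ whose middle edge runs along the track. It has
weight $s$.
\item For each pin $p$ and each $i$ there is a \emph{light wire}, a path
$z_i\,g\,b\,p\,b'\,z_i'$ of weight $1$. The edges $bp$ and $pb'$ run along the
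light track of direction $i$ through $p$. The vertex $g$ is the gate of the
$i$-th guard that lies on the same side as $p$ of every heavy track of
direction~$i$.
\end{itemize}
For each $i$, the new vertices $b$ lie on a line across the band close to the
guard, and the new vertices $a_{ij}'$ and $b'$ lie on a line across the band
close to $z_i'$.

The weight of an edge of a wire is the total weight of the wires that contain it.
Guard edges have weight $s$. Frame edges have weight $2W$, where
\[
W=9(10s+1)s+9\cdot46s^2
\]
is the total weight of the wires. The sum of all edge weights is $O(s^2)$.

Two wires are \emph{opposed} if they have different directions and no common pin.
Let $K$ be the sum, over all opposed pairs, of the product of their weights. Thus
$0<K\le W^2/2$.

\begin{prop}\label{pro:planted}
The drawing $\dd_0$ has cost $K$, and it can be chosen to be pseudolinear.
\end{prop}

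\begin{proof}
Opposed wires cross once, and there are no other crossings. Perturb the vertices
other than the pins, keeping on its track each vertex that lies on one. If the
discs are small enough, the edges that do not run along tracks then lie on
distinct new lines that miss all the discs. In the projective plane, these lines
and the tracks form a pseudoline arrangement. Each light track carries two edges
$bp$ and $pb'$. Replace it by two pseudolines that run side by side and cross at
$p$, one containing each of these edges.
\end{proof}

\subsection{Bounding crossings and bends}

\begin{prop}\label{pro:excess}
Let $\dd$ be a drawing of $(H_s,w)$ in which no edge crosses itself, and let its
cost be $K+E$. Then $E\ge0$. If $\dd$ is polygonal and has $\beta$ bends on the
heavy wires, then $3E+s\beta\ge s^3-198s^2$.
\end{prop}

\begin{proof}
If two frame edges cross, then $E\ge3W^2\ge s^3$, and we are done. So suppose
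that the frame is embedded. Its embedding in the sphere is unique. Thus the inner
$36$-cycle bounds a face $\Omega$, which is the only face incident with both
$z_i$ and $z_i'$.

Call a wire \emph{lost} if it crosses the frame, and let $\Lambda$ be the total
weight of the lost wires. Their crossings with the frame cost at least
$2W\Lambda$, whereas the opposed pairs that include a lost wire contribute at
most $W\Lambda$ to $K$. Two opposed wires that are not lost have no common
vertex, lie in $\Omega$, and have alternating ends. So they cross, and we declare
one of their crossings \emph{forced}. Split the cost of each crossing between
edges of wires among the pairs of wires that contain these edges. We obtain
\begin{equation}\label{eq:excess}
E\ge W\Lambda+Y\ge0,
\end{equation}
where $Y$ is the cost of the unforced crossings of wires with wires, together
with all crossings that involve a guard. If a guard crosses the frame, then
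$E\ge2Ws\ge s^3$. So we assume that this does not happen.

A heavy wire is \emph{bad} if it is lost, crosses itself, crosses a guard, or has
an unforced crossing with another heavy wire. Each such event contributes at
least $s^2$ to~\eqref{eq:excess} and concerns at most two heavy wires. So at most
$2E/s^2$ heavy wires are bad. A pin is \emph{bad} if one of its wires is lost or
crosses a heavy wire of the same direction. Each such event contributes at least
$s$, so at most $E/s$ pins are bad. All other heavy wires and pins are
\emph{good}. A site is \emph{good} if its nine heavy wires and its $46$ pins are
good. There are at least $s^2-3E/s$ good sites.

A good heavy wire $L$ of direction $i$ divides $\Omega$ into the side of $u_i$
and the side of $v_i$. The $i$-th guard lies in $\Omega$ and meets $L$ only in
their common vertex, so each of its gates is on the same side of $L$ as in
$\dd_0$. A good pin is joined to its gate by a path that avoids $L$ and the
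frame. Hence \emph{every good pin is on the same side of every good heavy wire as
in $\dd_0$}.

\medskip\noindent{\bf Claim.} \emph{Suppose that in $\dd_0$ a heavy wire $L$,
followed from $z_i$, crosses a heavy wire $L'$ and later a heavy wire $L''$, both
times in the disc of a good site. Then $L$ crosses $L'$ before $L''$ in $\dd$.}

\medskip
All three wires are good. Describe a point by its side $\pm$ of $L$, followed by
a digit for each of $L'$ and $L''$, namely $0$ for the side that contains $z_i$
and $1$ for the other side. In $\dd_0$, the pins of the regions around the two
crossings realize the six descriptions $(\pm,0,0)$, $(\pm,1,0)$ and $(\pm,1,1)$.
They are good, so they do the same in $\dd$. If $L$ crossed $L''$ first in $\dd$,
then points next to $L$ between the two crossings would realize $(\pm,0,1)$ as
well. But three chords that pairwise cross at most once divide a disc into at
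most seven regions. This proves the Claim.

\medskip
Consider a good site. Its nine heavy wires pairwise cross exactly once in
$\Omega$. Their ends, and by the Claim the crossings along each of them, are
ordered as in $\rr$. So they form an arrangement isomorphic to $\rr$. On each of
the nine wires, mark the subarc between the first and the last of its crossings
with the other eight.

Suppose that all nine marked subarcs are straight. The lines that support them
have no further crossings, so each line leaves its last crossing into the
unbounded region of the union of the subarcs. This region therefore corresponds
to the outer region in $\rr$, and the nine lines form an arrangement isomorphic
to $\rr$. This is impossible. Hence some marked subarc contains a bend or an
internal vertex of its wire.

By the Claim, subarcs of one wire that are marked by different good sites are
disjoint. The heavy wires have $18(10s+1)\le198s$ internal vertices in all. Thus
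$\beta+198s\ge s^2-3E/s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $G_s$ be the simple graph associated to $(H_s,w)$. It has $m\le\alpha s^2$
edges, for an absolute constant $\alpha$. Given a drawing of $G_s$ with $x$
crossings, choose for each edge of $H_s$ one of its $2$-paths, uniformly and
independently at random, and erase its loops. This gives a drawing of $(H_s,w)$
of expected cost at most $x$. By Proposition~\ref{pro:excess} we have $x\ge K$.
Together with Proposition~\ref{pro:planted} and (F2), this shows that
$\ucr{G_s}=\pcr{G_s}=K$.

Now let the drawing be polygonal, with $B$ bends. Erasing a loop does not
increase the number of bends. The heavy wires have at most $297s$ edges. Each has
weight $s$, and acquires one extra bend at the middle of the chosen $2$-path. So
the expected value of $\beta$ is at most $B/s+297s$. For $s\ge990$,
Proposition~\ref{pro:excess} gives
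\begin{equation}\label{eq:trade}
3(x-K)+B\ge s^3-495s^2\ge s^3/2 .
\end{equation}
Take $s=\lceil\max(990,4\alpha t)\rceil$. If $B\le tm$, then $B\le s^3/4$, and so
$x-K\ge s^3/12$. As $K=O(s^4)$ and $s=O(t)$, this is at least $cK/t$ for an
absolute constant $c>0$.

For larger examples, take disjoint copies of $G_s$ and add the
inequalities~\eqref{eq:trade}. The equality of the ordinary and pseudolinear
crossing numbers persists: place translates of $\dd_0$ so that no pseudoline of
one of them meets the frame of another. \hfill$\square$

\section{Bundles of paths are necessary: proof of Theorem~\ref{thm:lambda}}
\label{sec:lambda}

We separate the ends of the crossed edges from each other by small edge cuts.
Then we straighten the rest of the graph so that segments between these ends
cross only the cuts. The tool is a refinement of the proof of F\'ary's theorem by
edge contraction.

Let $T$ be a plane triangulation. Suppose that its vertices are partitioned into
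\emph{classes}, each inducing a connected subgraph, and that at most one vertex
in each class is a \emph{root}. An edge is \emph{solid} if its ends are in the
same class. The \emph{obstacle} of an embedding of $T$ is the union of the
non-root vertices and the relative interiors of the solid edges. The three outer
vertices are the \emph{corners}, and the three outer edges are the \emph{sides}.
All other vertices and edges are \emph{inner}.

\begin{lem}\label{lem:see}
Let $X$ be a set of pairs of roots such that no cycle that meets at most two
classes has the members of a pair strictly on opposite sides. Place the corners
at three non-collinear points, and let $\cL$ be a finite set of lines that miss
the part of the obstacle on the outer triangle. Then $T$ has a straight-line
embedding with these corners in which
\begin{enumerate}
\item[(i)] every line of $\cL$ misses the obstacle and all inner vertices, and
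\item[(ii)] for every $\{u,v\}\in X$, the open segment $uv$ misses the obstacle
and all vertices.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on the number of vertices, and refer to the segments in (ii) as
$X$-segments. If no inner edge is solid, take any straight-line embedding with
the given corners, and perturb the inner vertices into general position.

\medskip\noindent
\emph{Case 1: some separating triangle $C$ has a solid edge.}
Let $T_1$ and $T_2$ consist of $C$ together with its exterior and its interior,
respectively. As $C$ is a clique, the classes remain connected in both. As $C$
meets at most two classes, each pair in $X$ lies in $T_1$ or in $T_2$. Embed
$T_1$ by induction.

If an $X$-segment of $T_1$ enters the interior of $C$, then its closure contains
the whole intersection of its line with the closed triangle. So this line misses
the part of the obstacle on $C$, as do the lines of $\cL$. Add all such lines to
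$\cL$, and embed $T_2$ inside $C$ by induction. The $X$-segments of $T_2$ stay in
the closed triangle, so the union of the two embeddings is as required.

\medskip\noindent
\emph{Case 2: Case 1 does not apply, and some inner edge $pq$ is solid.}
If possible, choose it so that neither end is a root. Contracting $pq$ gives a
triangulation $T'$ with the same outer triangle. The new vertex $z$ is a root if
$p$ or $q$ is. Cycles of $T'$ lift to cycles of $T$ within the same classes, so
the hypotheses hold, and we embed $T'$ by induction.

Now leave $p$ at the position of $z$, and move $q$ a tiny distance. Here we name
the ends so that $p$ is a corner if one of them is, and otherwise so that $p$ is
a root if one of them is. The two faces at $pq$ are correctly oriented if the
direction of the move lies in two open half-planes. These half-planes intersect,
because distinct edges leave $z$ in distinct directions. We choose a generic
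direction in their intersection, and obtain an embedding of $T$.

Under a small move, disjoint closed segments or lines remain disjoint, and two
that meet only at a common vertex continue to do so. With this in mind we verify
(i) and (ii).
\begin{itemize}
\item Suppose that neither end is a root. Then no line of $\cL$ and no closed
$X$-segment contains $z$, and nothing more needs to be checked.
\item Suppose that $p$ is a root. By the choice of $pq$, every solid inner edge
has a root as an end. So $pq$ is the only solid edge at the inner vertex $q$.
Being short and of generic direction, it meets a line or a closed $X$-segment at
most in $p$.
\item Suppose that $q$ is a root. Then $p$ is a corner and not a root, so it lies
on no line of $\cL$. Only the $X$-segments that end at $q$ need attention. They
lie in the interior of the outer triangle, so they miss $p$ and the sides, and do
not overlap $pq$. By the choice of $pq$, every other solid edge at $p$ is a side.
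\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lambda}]
Let $k=\ucr{G}\ge1$ and $\lambda=\lambda(G)$. In a crossing-minimal drawing, let
$X$ be the set of crossed edges, and declare their ends to be roots. Thus
$|X|\le2k$, there are at most $4k$ roots, and $P=G-X$ is a plane graph. As long
as two roots are connected in $P$, Menger's theorem lets us separate them by
deleting at most $\lambda$ edges. We obtain a set $Z$ of at most $4k\lambda$
edges such that each component of $P-Z$ has at most one root. The vertex sets of
these components are the classes.

Add edges to $P$ to get a triangulation of the sphere. Then do the following
twice: put a new vertex on each edge that is not in $P$, and put a new vertex in
each face, joined to all the vertices on its boundary. Call the result $T$. After
the first round, every edge between vertices of $P$ is in $P$, and no face has
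three vertices in $P$. Hence in $T$ each new vertex has at most two neighbors in
$P$, and if it has two, then it forms a face with them. Make each new vertex a
class by itself.

Consider a cycle of $T$ that meets at most two classes. If it contains a new
vertex, then all its other vertices are in $P$. So either it bounds a face, or it
can be pushed across a face to a cycle of $P$. The edges of $X$ do not cross $P$,
so no such cycle separates the ends of an edge of $X$.

Apply Lemma~\ref{lem:see} with $\cL=\emptyset$, keep the embedding of $P$, and
draw the edges of $X$ straight. Every edge of $P-Z$ is solid. Thus there are at
most $\binom{|X|}2+|X||Z|\le2k^2+8\lambda k^2$ crossings.
\end{proof}

\section{Highly connected examples: proof of Theorem~\ref{thm:five}}
\label{sec:five}

We follow the idea in~\cite{HLS} of forcing two potential clams on the same two
vertices. Let $Q$ consist of triangles $ayy'$ and $bxx'$ and of the edges $xy$
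and $x'y'$. Let $F$ be the union of two copies of $Q$ that share only $a$ and
$b$. For each copy, the four additional edges $ax$, $ax'$, $by$ and $by'$ are
called \emph{light}.

\begin{lem}\label{lem:clam}
Consider a subdivision of $F$ together with the eight light edges. In every
pseudolinear drawing of this graph, some edge of the subdivision is crossed.
\end{lem}

\begin{proof}
Suppose not. Each copy of $Q$, together with a path from $a$ to $b$ through the
other copy, is a subdivided triangular prism, which embeds uniquely in the
sphere. The other copy minus $\{a,b\}$ is connected, so it lies in the face
$ayxbx'y'$ of the first. Hence $F$ has three faces within each copy, and two
hexagonal faces between the copies.

Each light edge must lie in the only hexagon that contains both its ends. Two
light edges in a hexagon cross if and only if their ends alternate. So in each
copy $ax$ crosses $by$ and $ax'$ crosses $by'$, and there are no other crossings.
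For each copy, the paths $xax'$ and $yby'$ thus contain a closed curve through
$a$ and $b$, one side of which contains $x,x',y,y'$. These two sides are
disjoint, so one of them is bounded in the plane. The corresponding paths form a
clam, contrary to (F1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Embed $F$, and replace each of its edges by $2w$ parallel $2$-paths. Join the
middle vertices of consecutive parallel paths. In each of the eight original
faces, put a vertex adjacent to all the vertices on the boundary. This gives a
triangulation.

Subdivide it as follows. Halve every edge. In each face $v_1v_2v_3$ draw a
triangle $v_1'v_2'v_3'$, and join $v_i'$ to $v_i$ and to the midpoints of the two
edges of the face at $v_i$. This is Dranishnikov's subdivision. In the resulting
triangulation $T$, every triangle is a face and every $4$-cycle has a chord
(see~\cite{PS}). A minimal vertex cut of a triangulation induces a cycle, so $T$
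is $5$-connected.

Let $G$ be $T$ together with the eight light edges. It is $5$-connected, and its
maximum degree is $O(w)$. The part of $T$ inside the two hexagonal faces of $F$
does not depend on $w$. Drawing the light edges there shows that $\ucr{G}$ is at
most an absolute constant.

Each edge of $F$ corresponds to $2w$ internally disjoint paths in $T$. In a
drawing of $G$ with fewer than $w$ crossings, one path in each of these families
is uncrossed. By Lemma~\ref{lem:clam}, such a drawing is not pseudolinear.
\end{proof}

\section{Concluding remarks}\label{sec:end}

If we skip the merging and use only Lemmas~\ref{lem:tree} and~\ref{lem:poly}, we
find that a graph with $n$ vertices and $m$ edges has a crossing-minimal drawing
with $O(m+\sqrt{n\,\ucr{G}})$ bends. By~\eqref{eq:trade}, the graphs $G_s$ need
this many.

We have not determined the right power of $\ucr{G}$ in Theorem~\ref{thm:lambda}.
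Nor do our results decide whether $\pcr{K_n}=\rcr{K_n}$ for all $n$
(see~\cite{BLPRS}).

Theorem~\ref{thm:upper} bounds the average number of bends on an edge. When
$\ucr{G}\ge\delta m^2$, as is the case for dense graphs, it also bounds the
maximum. Indeed, put $b=2C^2t^3/\delta$. At most $Ctm/b$ edges have more than $b$
bends. If we redraw them straight, each crosses at most $2Ctm$ segments, so at
most $\ucr{G}/t$ crossings are added. We were not able to remove the assumption
on $\ucr{G}$, but we expect that it is unnecessary.

\begin{conj}
For every $\varepsilon>0$ there is an integer $b$ such that every graph $G$ has a
drawing with at most $b$ bends on each edge and at most $(1+\varepsilon)\ucr{G}$
crossings.
\end{conj}

By Theorem~\ref{thm:lower}, $b$ would have to be at least of order
$1/\varepsilon$.

\end{document}
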